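# Linear error growth and invariant tori of symplectic integrators far from integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** On the invariant tori of KAM theory, errors in the initial data grow linearly in time. We prove the converse for smooth exact symplectic maps with any number of degrees of freedom, at any distance from integrability. For almost every initial angle, if errors within a set of initial momenta grow at an exactly linear rate, then almost every orbit from this set is quasi-periodic and fills an invariant Lagrangian graph densely. For convex systems, and in general under a uniform twist condition, these graphs are smooth non-degenerate Diophantine tori. We deduce that linear growth over a sufficiently long finite time forces most orbits to lie on KAM tori. This gives numerical invariant tori without an integrable system or a small step size, and it justifies the main inference of frequency map analysis.

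## 1 Introduction

Two facts explain the long-time behaviour of a symplectic integrator on an integrable Hamiltonian system. First, most invariant tori survive the discretization. This was proved by Shang [19] under Kolmogorov's non-degeneracy condition and by Ding and Shang [6] under Rüssmann's; see [21] for nearly integrable systems. Second, errors along these tori grow only linearly in time [4, 9]. Both facts are perturbative. They require an integrable system in the background and a small step size.

In computations one seldom has either, and the reasoning is usually reversed. In Laskar's frequency map analysis [12], one fixes the initial angles, varies the initial momenta, and computes approximate frequencies over a finite time. Where these frequencies depend regularly on the momenta, one concludes that there are invariant tori. The theory of the method starts from a quasi-periodic orbit and proves that the computed frequencies converge [13]; see also [22]. To our knowledge, the inference actually made in practice, from regular frequencies to tori, has not been proved.

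Other non-perturbative results address different questions. The a posteriori KAM theorems [14, 7] need an accurate approximate parametrization of the torus, controlled in a strong norm. The criteria of [15] prove that tori do not exist. Closest to our purpose are two results on Tonelli Hamiltonians. Arnaud and Xue [2] showed that if a Lipschitz foliation by invariant Lagrangian graphs is given, then the motion on each leaf is Lipschitz conjugate to a rotation. Arnaud [1] showed that an invariant graph with such motion is of class $C^1$. In both results the invariant graphs are part of the hypothesis.

In this paper we assume no invariant object at all. We assume only that the finite-time frequency maps are uniformly bi-Lipschitz on a set of initial momenta, with a matching upper bound on the errors in the momenta. This set may be nowhere dense and need not be invariant. We prove that almost all of it lies on invariant tori, and we characterize the union of the KAM tori in these terms up to a null set (Theorem 3.1). We then obtain a KAM theorem with no small parameter other than the reciprocal of the observation time (Theorem 3.2). It applies, for instance, to the leapfrog method with an arbitrary smooth periodic potential and an arbitrary step size.

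The main step is the construction of the tori. Linear shear turns nearby initial momenta into pieces of surface on which all iterates are uniformly bi-Lipschitz. This use of shear is inspired by Ratner [17]. Conservation of volume then forces orbit closures to be compact groups of dimension $n$, and exactness forces them to be graphs. These graphs are at first only Lipschitz, which is far below the regularity needed by the bootstrap arguments of KAM theory [18], so we include a proof that they are smooth. It combines a classical argument on bounded cocycles [8, 5], an iteration over scales in the manner of [3], and Herman's averaging formula for the conjugacy [10].

Section 2 defines linear error growth. The results are stated in Section 3 and proved in Section 4. Section 5 discusses their limits, and three lemmas are proved in the appendix.

## 2 Linear error growth

Let $T^n=\mathbb R^n/\mathbb Z^n$, let $U\subset T^n\times\mathbb R^n$ be open, and write $z=(q,p)$ and $\pi(z)=q$. Lebesgue measure in any dimension is denoted by $m$. Throughout, $f:U\to T^n\times\mathbb R^n$ is a $C^\infty$ embedding of the form
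$$f(z)=(q+\Delta(z),\,p_1(z)),\qquad \Delta:U\to\mathbb R^n,$$
which is exact symplectic: $f^*(p\,dq)-p\,dq$ is exact. The same formula defines a lift $F$ to $\mathbb R^{2n}$. We put
$$F^j(z)=(q_j(z),p_j(z)),\qquad B_j=\partial q_j/\partial p .$$
Thus the angles $q_j$ are not reduced modulo $\mathbb Z^n$.

**Definition 2.1.** Let $q\in T^n$, let $P\subset\mathbb R^n$ and $Y\subset U$ be compact, and let $C\ge1$ and $N\le\infty$. The pair $(q,P)$ has *linear error growth up to time $N$*, with constants $(C,Y)$, if the following holds. For all $z=(q,p)$ and $z'=(q,p')$ with $p,p'\in P$, we have $f^j(z)\in Y$ for $0\le j\le N$, and
$$C^{-1}j\,|p-p'|\le|q_j(z)-q_j(z')|\le|F^j(z)-F^j(z')|\le Cj\,|p-p'|\qquad(C\le j\le N).\tag{2.1}$$
The pair has *uniform twist* up to time $N$ if, for the same points $z$,
$$\|B_j(f^i z)^{-1}\|\le C/j\qquad(i\ge0,\ j\ge C,\ i+j\le N).\tag{2.2}$$
When no time is mentioned, $N=\infty$.

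In particular, (2.1) makes the finite-time frequency maps $p\mapsto(q_j-q)/j$ uniformly bi-Lipschitz on $P$. For an integrable map it holds locally exactly when Kolmogorov's condition does.

Condition (2.2) will not be needed for the following class of maps.

**Definition 2.2.** The map $f$ is *convex* in either of two cases.

(a) It is the time-one map of a smooth autonomous Hamiltonian $H$ with $\partial_p^2H>0$.

(b) $U=T^n\times\mathbb R^n$, and $F(q,p)=(q',p')$ is equivalent to $p=-\partial_1\ell(q,q')$, $p'=\partial_2\ell(q,q')$. Here $\ell$ is smooth, $\ell(q+k,q'+k)=\ell(q,q')$ for $k\in\mathbb Z^n$, and $\ell(q,q')/|q'-q|\to+\infty$ as $|q'-q|\to\infty$.

A vector $\omega$ is *Diophantine* if $\operatorname{dist}(\langle k,\omega\rangle,\mathbb Z)\ge\kappa|k|^{-\tau}$ for some $\kappa,\tau>0$ and all $k\in\mathbb Z^n\setminus\{0\}$.

A *Lipschitz torus* is an invariant graph $\Gamma=\{p=\gamma(q)\}\subset U$ of a closed Lipschitz one-form $\gamma$, on which the induced map $g(q)=q_1(q,\gamma(q))$ satisfies
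$$g(Q(\theta))=Q(\theta+\omega).$$
Here $\omega$ is Diophantine, $Q$ is a bi-Lipschitz homeomorphism of $\mathbb R^n$, and $Q-\mathrm{id}$ is periodic.

At almost every point of such a torus, the frame $(\xi,y)\mapsto(\xi,D\gamma\,\xi+y)$ is symplectic. In this frame
$$Df^j=\begin{pmatrix}A_j&B_j\\0&A_j^{-T}\end{pmatrix},\qquad A_j=Dg^j=DQ(\theta+j\omega)\,DQ(\theta)^{-1}.\tag{2.3}$$
Multiplying these matrices gives
$$B_j=DQ(\theta+j\omega)\Big(\sum_{i<j}b(\theta+i\omega)\Big)DQ(\theta)^T,\qquad b(\theta)=DQ(\theta+\omega)^{-1}B_1\,DQ(\theta)^{-T}.\tag{2.4}$$

**Definition 2.3.** A *KAM torus* is a Lipschitz torus for which $\gamma$ and $Q$ are $C^\infty$ and the twist matrix $S=\int_{T^n}b$ is invertible. We write $\mathcal L(f)$ for the union of all Lipschitz tori and $\mathcal T(f)$ for the union of all KAM tori.

## 3 Main results

**Theorem 3.1.** For almost every $q\in T^n$ the following statements hold.

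(i) If $(q,P)$ has linear error growth, then $(q,p)\in\mathcal L(f)$ for almost every $p\in P$.

(ii) If in addition $f$ is convex, or $(q,P)$ has uniform twist, then $(q,p)\in\mathcal T(f)$ for almost every $p\in P$.

(iii) Conversely, $\{p:(q,p)\in\mathcal T(f)\}$ is covered, up to a null set, by countably many sets $P$ for which $(q,P)$ has linear error growth and uniform twist.

The exceptional set of angles does not depend on $P$. Statement (iii) is classical KAM theory; the content of the theorem is (i) and (ii). The exceptional momenta cannot be avoided, as the resonant tori of an integrable map show.

**Remark 3.1.** Only the restriction of $f$ to a neighbourhood of the orbits is used. By Weinstein's theorem, the coordinates of Section 2 exist near any Lagrangian torus. The theorem can therefore also be applied inside resonant islands.

For $K\subset U$ we write $K_q=\{p:(q,p)\in K\}$. Families of maps are given the $C^\infty(U)$ topology of the pair $(\Delta,p_1)$.

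**Theorem 3.2.** Let $\mathcal F$ be a compact family of maps as in Section 2. For every $C\ge1$, every compact $Y\subset U$ and every $\varepsilon>0$ there is a finite time $N$ with the following property. Let $f\in\mathcal F$, and let $K\subset U$ be compact. Suppose that every pair $(q,K_q)$ has linear error growth and uniform twist up to time $N$, with constants $(C,Y)$. Then
$$m\big(K\setminus\mathcal T(f)\big)<\varepsilon .$$
If all maps in $\mathcal F$ are convex, the uniform twist assumption can be omitted.

Consider the leapfrog method for $H=|p|^2/2+V(q)$. It is convex for every step size $h>0$, with
$$\ell(q,q')=\frac{|q'-q|^2}{2h}-\frac h2\big(V(q)+V(q')\big).$$
Moreover $p_j=(q_{j+1}-q_j)/h+\frac h2\nabla V(q_j)$, so the errors in the momenta are controlled by the errors in the angles. Theorem 3.2 therefore gives the following.

**Corollary 3.3.** Let $V\in C^\infty(T^n)$, $0<h_1\le h_2$, $C\ge1$ and $\varepsilon>0$. There is $N$ with the following property. Apply the leapfrog method with any step size $h\in[h_1,h_2]$ to the points of a compact set $K$. Suppose that $|p_j|\le C$ for $0\le j\le N$. Suppose also that the maps $p\mapsto(q_j-q)/j$, $C\le j\le N$, are $C$-bi-Lipschitz on each $K_q$. Then all of $K$, except for a set of measure less than $\varepsilon$, lies on numerical KAM tori.

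Neither $V$ nor $h$ is assumed to be small. The limit $h\to0$ is treated for general integrators in Section 4.4.

## 4 Converse KAM theorem for symplectic maps

### 4.1 Outline of the proof

The main results follow from four statements.

**Theorem 4.1.** Let $K\subset U$ be a compact set of positive measure such that all pairs $(q,K_q)$ have linear error growth with the same constants. Then $K$ meets a Lipschitz torus.

**Theorem 4.2.** Suppose that, for some $C$, a Lipschitz torus $\Gamma$ satisfies
$$\|B_j(z)^{-1}\|\le C/j\qquad(z\in\Gamma,\ j\ge C).\tag{4.1}$$
Then $\Gamma$ is a KAM torus.

**Lemma 4.3.** Every Lipschitz torus of a convex map satisfies (4.1).

**Lemma 4.4.** (a) Let $E\subset\mathcal T(f)$ have finite measure, and let $\varepsilon>0$ and $k\in\mathbb N$. For every exact symplectic map sufficiently $C^\infty$-close to $f$ on a suitable compact set, $E$ is covered by KAM tori of that map, up to a set of measure $\varepsilon$. Their Diophantine constants and the $C^k$ norms of their parametrizations are uniform.

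(b) Up to a null set, $\mathcal T(f)$ is a countable union of compact sets whose fibres have linear error growth and uniform twist.

The two theorems are proved in Sections 4.2 and 4.3, and the two lemmas in the appendix.

By the Arzelà–Ascoli theorem, $\mathcal L(f)$ is a countable union of compact sets. The same holds for $\mathcal T(f)$, since by (2.4) and Theorem 4.2 the KAM tori are exactly the Lipschitz tori satisfying (4.1).

*Proof of Theorem 3.1.* It is enough to consider countably many constants $(C,Y)$, so fix one pair. Give the non-empty compact subsets of $\mathbb R^n$ the Hausdorff metric. Consider the pairs $(q,P)$ which have linear error growth with these constants and satisfy
$$m\{p\in P:(q,p)\notin\mathcal L(f)\}>0 .$$
They form a Borel set. By the Jankov–von Neumann theorem [11, Theorem 18.1], its projection to $T^n$ is measurable, and over this projection there is a measurable selection $q\mapsto P(q)$.

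If the projection had positive measure, so would $\{(q,p):p\in P(q)\}\setminus\mathcal L(f)$. A compact subset of positive measure would then contradict Theorem 4.1. This proves (i).

Every forward orbit on a Lipschitz torus is dense in it. Hence (2.2) along one such orbit implies (4.1). So (ii) follows from (i), Theorem 4.2 and Lemma 4.3. Statement (iii) follows from Lemma 4.4(b) and Fubini's theorem. ∎

*Proof of Theorem 3.2.* Suppose the statement fails. Then there are $f_k\to f$ in $\mathcal F$, times $N_k\to\infty$, and sets $K_k$ satisfying the assumptions up to time $N_k$, with $m(K_k\setminus\mathcal T(f_k))\ge\varepsilon$.

Put $E=\mathcal T(f)\cap Y$. By Lemma 4.4(a), $m(E\setminus\mathcal T(f_k))\to0$. After passing to a subsequence,
$$m\big(E_q\setminus\mathcal T(f_k)_q\big)\to0\qquad\text{for almost every }q.$$
Fix such a $q$ for which Theorem 3.1 holds for $f$.

Let $P$ be a Hausdorff limit of a subsequence of the sets $(K_k)_q$. The assumptions pass to the limit, so $P\subset E_q$ up to a null set. Along this subsequence, $(K_k)_q$ lies in shrinking neighbourhoods of the compact set $P$, so $m((K_k)_q\setminus P)\to0$. It follows that $m((K_k)_q\setminus\mathcal T(f_k)_q)\to0$ along the whole sequence. Dominated convergence in $q$ gives a contradiction. ∎

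### 4.2 Proof of Theorem 4.1

**Step 1. Level sets of the frequency.** Let $X=\bigcup_{j\ge0}f^j(K)\subset Y$. Since $f(X)\subset X$ and $f$ preserves volume, $m|_X$ is a finite invariant measure. It is carried by the compact set $\Sigma=\bigcap_{j\ge0}f^j(\overline X)$, which $f$ maps onto itself.

By Birkhoff's theorem, the frequency $\rho=\lim(q_j-q)/j$ exists almost everywhere on $X$ and is invariant. By (2.1), it is $C$-bi-Lipschitz on each fibre of $K$, wherever it is defined. Hence $\rho_*(m|_K)$ is absolutely continuous, and so is $\rho_*(m|_X)$. We can therefore disintegrate
$$m|_X=\int m_\omega\,d\omega .$$
For almost every $\omega$, the measure $m_\omega$ is finite, invariant, and carried by $\Sigma\cap\{\rho=\omega\}$.

The set $K^\omega=K\cap\{\rho=\omega\}$ meets each fibre at most once. Changing variables from $p$ to $\rho$ in each fibre shows that, for almost every $\omega$,
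$$m_\omega(E)\ge C^{-n}\,m\big(\pi(E\cap K^\omega)\big)\qquad\text{for all Borel sets }E.\tag{4.2}$$

Call $\omega$ *good* if it has these properties and is Diophantine. By Lusin's theorem there is a compact set $K'\subset K\cap\Sigma$ of positive measure on which $\rho$ is continuous and takes only good values.

**Step 2. A piece of surface with bounded distortion.** We claim that there are a good $\omega$ and a compact set $A\subset K^\omega\cap\Sigma$, with $m(\pi A)>0$, such that
$$C^{-2}|q-q'|\le|q_j(z)-q_j(z')|\le|F^jz-F^jz'|\le C^2|q-q'|\tag{4.3}$$
for all $j\in\mathbb Z$ and all $z=(q,p)$, $z'=(q',p')$ in a lift of $A$.

By the mean ergodic theorem, $m(K'\cap f^{-t}K')$ is bounded below along some sequence $t\to\infty$. Divide the momenta into cubes of side $1/t$ and apply Fubini's theorem. We obtain points $(q^t,p^t)$ and compact sets $\Xi_t\subset[0,1]^n$, with $m(\Xi_t)\ge c>0$, such that
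$$z_t(\xi):=(q^t,\,p^t+\xi/t)\in K'\cap f^{-t}K'\qquad(\xi\in\Xi_t).$$
Put $G_t(\xi)=F^t(z_t(\xi))-(k_t,0)$, with $k_t\in\mathbb Z^n$ chosen so that $G_t$ stays bounded.

By (2.1), the maps $G_t$ are $C$-Lipschitz. Along a subsequence, their graphs converge in the Hausdorff metric to the graph of a map $G$ defined on a compact set $\Xi$ with $m(\Xi)\ge c$. The image of $G$ projects into $K'$.

Fix $j\in\mathbb Z$, apply (2.1) at time $t+j$, and let $t\to\infty$. This gives
$$C^{-1}|\xi-\xi'|\le|q_j(G\xi)-q_j(G\xi')|\le|F^jG\xi-F^jG\xi'|\le C|\xi-\xi'| .$$
The function $\rho\circ G_t=\rho\circ z_t$ has oscillation $O(1/t)$, and $\rho$ is continuous on $K'$. So $\rho\circ G$ is a constant $\omega$. The image under $G$ of a small compact piece of $\Xi$ of positive measure is the required set $A$.

**Step 3. Orbit closures are compact groups.** On $\Sigma$ define
$$d(z,z')=\inf_{k\in\mathbb Z^n}\ \sup_{j\in\mathbb Z}|F^jz-F^jz'-(k,0)|\in[0,\infty].$$
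This is a metric, possibly taking the value $\infty$, for which $f$ is an isometry. It dominates the usual distance and is lower semicontinuous, so it is complete.

Let $z\in A$ lie over a density point of $\pi A$. By (4.2) and (4.3), the $d$-ball of radius $r$ about $z$ has $m_\omega$-measure at least $cr^n$ for all small $r$. By invariance, the same is true of the ball about each $f^jz$.

Since $m_\omega$ is finite, the $d$-closure $Z$ of the orbit of $z$ has the property
$$\text{every $r$-separated subset of $Z$ has }O(r^{-n})\text{ points as }r\to0.\tag{4.4}$$
Thus $Z$ is $d$-compact, and $d$ induces the usual topology on it. An isometry of a compact metric space with a dense orbit is a minimal group rotation. So $Z$ is a compact abelian group with zero element $z$, the metric $d$ is translation invariant, and $f|_Z$ is a minimal, uniquely ergodic translation.

**Step 4. The groups are finite coverings of $T^n$.** Put $\Delta_t=q_t-q$. Then $|\Delta_t(z')-\Delta_t(z'')|\le2d(z',z'')$. Also, for each $i\ge0$,
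$$\Delta_t(f^iz)-\Delta_t(z)=\Delta_i(f^tz)-\Delta_i(z)$$
is bounded in $t$. Finitely many points $f^iz$ are $1$-dense in $Z$. Therefore
$$\Delta_{t+j}(z)-\Delta_j(z)-\Delta_t(z)=\Delta_t(f^jz)-\Delta_t(z)$$
is bounded in $t,j\ge0$. It follows that $\Delta_t(z)-t\omega$ is bounded.

By the Gottschalk–Hedlund theorem [8], $\Delta-\omega=u-u\circ f$ for a continuous $u:Z\to\mathbb R^n$. The map $\Theta=q+u$ then satisfies $\Theta\circ F=\Theta+\omega$. After adding a constant to $u$, it defines a continuous surjective homomorphism $\Theta:Z\to T^n$.

For any two lifted points and any $j$,
$$\Theta(z')-\Theta(z'')=q_j(z')-q_j(z'')+u(f^jz')-u(f^jz'').$$
Averaging over $j$ and using unique ergodicity gives
$$|\Theta(z')-\Theta(z'')|\le\sup_j|q_j(z')-q_j(z'')| .\tag{4.5}$$
In particular, $\Theta$ is $1$-Lipschitz for $d$.

Suppose that $\ker\Theta$ contains $k$ distinct points. Take an $r$-separated set of $c'r^{-n}$ points in $T^n$, with $c'$ depending only on $n$, and take $k$ corresponding preimages of each point. For small $r$ this gives an $r$-separated subset of $Z$. By (4.4), $k$ is bounded. So $\ker\Theta$ is finite, and $\Theta$ has a local inverse $e$, which is additive on a neighbourhood of $0\in\mathbb R^n$.

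Next, since $\{j\omega\}$ is dense in $T^n$, the orbit of $z$ contains $c''r^{-n}$ points that are $3r$-separated. The $r$-balls about them are disjoint. Hence the $m_\omega$-measure of the $r$-neighbourhood of $Z$ is bounded below as $r\to0$, and $m_\omega(Z)>0$.

Different minimal sets are disjoint, so only countably many sets $Z$ occur as $z$ varies. We fix one for which $A'=A\cap Z$ satisfies $m(\pi A')>0$. By (4.2), $m_\omega(A')>0$. Since $m_\omega|_Z$ is a multiple of Haar measure, $m(\Theta A')>0$.

**Step 5. The coordinates are bi-Lipschitz.** Write the points of $A'$ as $z(q)$, and let $a(q)=\Theta(z(q))$. By (4.3) and (4.5), $a$ is Lipschitz. Its image has positive measure. By the area formula, there is a density point $q_0$ of $\pi A'$ at which a Lipschitz extension of $a$ has an invertible derivative.

Let $\mathcal H$ be the set of vectors $a(q)-a(q_0)$ with $q\in\pi A'$ near $q_0$. Then
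$$\operatorname{dist}(v,\mathcal H)=o(|v|)\qquad(v\to0).\tag{4.6}$$
For $v=a(q)-a(q_0)\in\mathcal H$, the length $|v|$ is comparable to $|q-q_0|$, and $z(q)=z(q_0)+e(v)$ in the group $Z$. Define
$$\alpha(v)=d(0,e(v)),\qquad \beta(v)=\min_{\zeta\in Z}\operatorname{dist}\big(\pi\zeta,\ \pi(\zeta+e(v))\big).$$
The orbit of $z(q_0)$ is dense in $Z$. So (4.3) gives $\alpha(v)\le C'|v|$ and $\beta(v)\ge|v|/C'$ for small $v\in\mathcal H$.

The function $\alpha$ is continuous and subadditive. By (4.6), for every small $v$ there is $v'$ with $|v'|\le|v|/2$ and $\alpha(v)\le2C'|v|+\alpha(v')$. Iterating gives $\alpha(v)\le4C'|v|$.

Also $\beta(v)\ge\beta(v_1)-\alpha(v-v_1)$. Taking $v_1\in\mathcal H$ close to $v$, we obtain $\beta(v)\ge|v|/(2C')$ for all small $v$.

Thus, in the local coordinates $v\mapsto\zeta+e(v)$, the inclusion of $Z$ is Lipschitz and $\pi|_Z$ is locally bi-Lipschitz. By invariance of domain, $\pi:Z\to T^n$ is a finite covering. The lift of $Z$ to $\mathbb R^{2n}$ is therefore a disjoint union of Lipschitz graphs over $\mathbb R^n$, periodic under a common sublattice of $\mathbb Z^n$. We call them sheets.

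**Step 6. There is only one sheet.** In the coordinates $v$, the restriction of $dp\wedge dq$ to $Z$ has bounded measurable coefficients. They are invariant under $f$, hence constant. This form is the distributional differential of $p\,dq$ on each component of $Z$, so the constants vanish.

Each sheet thus has the form $p=c+\nabla\psi(q)$, with $\psi$ periodic under the sublattice. The vector $c$ is determined by
$$\oint_\sigma p\,dq=\langle c,[\pi\sigma]\rangle$$
for Lipschitz loops $\sigma$ in the corresponding component. The map $f$ preserves the integral, by exactness, and it preserves the class $[\pi\sigma]$. It also permutes the components transitively. So $c$ is the same for all sheets.

For two sheets, the periodic $C^1$ function $\psi-\psi'$ has a critical point. The sheets therefore meet, and hence coincide.

So $Z$ is the graph of a closed Lipschitz one-form. The covering $q\mapsto q+u$ of $T^n$ is homotopic to the identity, hence is a homeomorphism. By Step 5 it is bi-Lipschitz. Its inverse is the required map $Q$, and $Z$ is a Lipschitz torus meeting $K$. ∎

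### 4.3 Proof of Theorem 4.2

Choose $C_0\ge1$ and $T_0$ such that $Q^{\pm1}$ are $C_0$-Lipschitz and
$$\|B_j\|\le C_0j,\qquad\|B_j^{-1}\|\le C_0/j\qquad\text{on }\Gamma\quad(j\ge T_0).$$
This is possible by (2.4) and (4.1).

Almost everywhere, $A_j=\partial_qq_j+B_jD\gamma$. Hence
$$D\gamma=-B_j^{-1}\partial_qq_j+O(1/j).$$
So $D\gamma$ is a uniform limit of continuous functions, and $\gamma,g\in C^1$.

The next lemma says that all iterates of $g$ are nearly affine on small balls. It is proved in the appendix.

**Lemma 4.5.** For all $\epsilon,R>0$ there is $r_0>0$ with the following property. For $r\le r_0$ and $\theta\in\mathbb R^n$ there are matrices $M(\theta,r)$, with $\|M(\theta,r)^{\pm1}\|\le C_0$, such that
$$\Big|\frac{g^j(Q(\theta)+r\xi)-Q(\theta+j\omega)}{r}-M(\theta+j\omega,r)M(\theta,r)^{-1}\xi\Big|\le\epsilon\qquad(j\ge0,\ |\xi|\le R).$$

Fix an integer $\nu\ge2$. In Steps 1 and 2 below, constants in $O(\cdot)$ depend only on $n$, $\nu$ and $C_0$. We use the following elementary fact, which is proved by the chain rule and Gronwall's inequality, by induction on the order of the derivative.

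> $(*)$ A composition of at most $J$ maps, each fixing $0$ and equal to $\mathrm{id}+O(1/J)$ in $C^\nu$ on the unit ball, is defined on a ball of radius independent of $J$. There it has $C^\nu$ norm $O(1)$.

**Step 1. An induction on scales.** A *chart of size $(T,r)$* at $\theta$ is a map
$$\Lambda_\theta(\xi,y)=\Big(Q(\theta)+r\xi,\ \ \gamma_\theta\big(Q(\theta)+r\xi\big)+\frac rT\,y\Big).$$
Here $\gamma_\theta$ is a polynomial gradient field of degree less than $\nu$ that agrees with $\gamma$ at $Q(\theta)$.

Given such charts for all $\theta\in\mathbb R^n$, put $\theta'=\theta+T\omega$ and
$$\Phi_\theta=(\varphi,\chi)=\Lambda_{\theta'}^{-1}\circ F^T\circ\Lambda_\theta .$$
This map is symplectic and fixes $0$. It satisfies $\partial_y\varphi(0)=B_T/T$. In the chart at $\theta$, the torus is a graph $y=w_\theta(\xi)$, where $w_\theta$ is a continuous gradient field with $w_\theta(0)=0$.

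Let $\mathsf P(T,r)$ be the statement that the charts can be chosen so that every $\Phi_\theta$ is defined on the unit ball and satisfies
$$\|D\Phi_\theta(0)\|\le6C_0^2,\qquad\|D^k\Phi_\theta\|\le1\quad(2\le k\le\nu).$$
By (2.3), $\mathsf P(T_0,r)$ holds for all small $r$, with $\gamma_\theta$ the affine function tangent to $\gamma$.

*Claim.* There are an integer $J\ge2$ and $r_0>0$ such that, for $T\ge T_0$ and $r\le r_0$,
$$\mathsf P(T,r)\ \Longrightarrow\ \mathsf P\big(JT,\ J^{-4/(\nu-1)}r\big).$$

For large $J$ put
$$\epsilon=J^{-3},\qquad\lambda=\epsilon^{1/(\nu-1)},\qquad R=C_0^3,$$
and take $r_0$ from Lemma 4.5. Write $M_\theta=M(\theta,\lambda r)$ and $L=M_{\theta'}M_\theta^{-1}$. The proof of the claim has four parts.

*(a) The torus is close to a polynomial graph.* We apply the implicit function theorem to $\varphi(\xi,y)=x$. There is $\sigma\in(0,1)$, depending only on $n,\nu,C_0$, such that for $(\xi,x)$ in a fixed neighbourhood of $0$ this equation has a unique solution $y=W(\xi,x)$ with $|y|\le\sigma$. Moreover $|W|\le\sigma/2$ and $\|W\|_{C^\nu}=O(1)$.

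Let $\hat g$ be the map $g^T$ written in the variable $\xi$. It is $C_0^2$-Lipschitz and fixes $0$. Invariance of $\Gamma$ and continuity of $w_\theta$ give
$$w_\theta(\xi)=W(\xi,\hat g(\xi)),\qquad|w_\theta(\xi)|\le1\qquad(|\xi|\le\sigma'),\tag{4.7}$$
where $\sigma'>0$ depends only on $n,\nu,C_0$. Indeed, the subset of this ball where $|w_\theta|\le\sigma$ is open and closed, and it contains $0$.

By Lemma 4.5, for $|\xi|\le R$,
$$\lambda^{-1}w_\theta(\lambda\xi)=\lambda^{-1}W(\lambda\xi,\lambda L\xi)+O(\epsilon).$$
By Taylor's formula, the right side is within $O(\epsilon)$ of a polynomial field of degree less than $\nu$ with coefficients $O(1)$.

We may take this polynomial to be a gradient. To see this, consider the uniform distance on $|\xi|\le R$ to the polynomial gradients of degree less than $\nu$, and the uniform distance to all continuous gradients. On the finite-dimensional space of polynomial fields of degree less than $\nu$, these are seminorms with the same kernel, so they are equivalent.

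After subtracting a constant $O(\epsilon)$, we obtain a polynomial gradient $\varpi_\theta$ with $\varpi_\theta(0)=0$ and
$$\lambda^{-1}w_\theta(\lambda\xi)=\varpi_\theta(\xi)+O(\epsilon)\qquad(|\xi|\le R).$$

*(b) Recentring.* Define charts of size $(T,\lambda r)$ by
$$(\xi,y)\mapsto\Lambda_\theta\big(\lambda\xi,\ \lambda(y+\varpi_\theta(\xi))\big).$$
In them the torus satisfies $y=O(\epsilon)$ for $|\xi|\le R$. Let $\Phi'=(\varphi',\chi')$ represent $F^T$ in the new charts.

The $\nu$-th derivative of $\lambda^{-1}\Phi_\theta(\lambda\,\cdot)$ is at most $\epsilon$. Hence, on $|\xi|,|y|\le C_0$,
$$\Phi'=\Pi+O(\epsilon)\quad\text{in }C^\nu,$$
where $\Pi=(\Pi_1,\Pi_2)$ is a polynomial of degree at most $\nu^3$ with coefficients $O(1)$.

Invariance of the torus and Lemma 4.5 give $\Phi'(\xi,0)=(L\xi,0)+O(\epsilon)$ uniformly. All norms on polynomials of bounded degree are equivalent, so the same estimate holds for the derivatives in $\xi$. Symplecticity gives
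$$(\partial_\xi\varphi')^T\partial_y\chi'-(\partial_\xi\chi')^T\partial_y\varphi'=I,$$
and therefore $\partial_y\chi'(\xi,0)=L^{-T}+O(\epsilon)$. Thus, coefficient by coefficient,
$$\Pi_1(\xi,0)=L\xi+O(\epsilon),\qquad\Pi_2(\xi,0)=O(\epsilon),\qquad\partial_y\Pi_2(\xi,0)=L^{-T}+O(\epsilon).\tag{4.8}$$

*(c) Rescaling the momenta.* Keep the recentred polynomials and pass to charts of size $(JT,\lambda r)$. The map $F^T$ becomes
$$\big(\varphi'(\xi,y/J),\ J\chi'(\xi,y/J)\big).$$
By (4.8), this equals $(L\xi,L^{-T}y)+O(1/J)$ in $C^\nu$.

Now use the linear frame $\operatorname{diag}(M_\theta,M_\theta^{-T})$ at each $\theta$. In these frames the map is $\mathrm{id}+O(1/J)$ in $C^\nu$ on the unit ball. Its derivative at $0$ is $I+N_\theta+O(J^{-2})$, where $N_\theta=O(1/J)$ is zero outside the upper right block.

*(d) Composition.* Compose these maps along $\theta,\theta+T\omega,\dots,\theta+(J-1)T\omega$. By $(*)$, the map $F^{JT}$ has $C^\nu$ norm $O(1)$ on a ball of radius independent of $J$. Outside the upper right block, its derivative at $0$ is $I+O(1/J)$.

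Remove the linear frames. The upper right block is then exactly $B_{JT}/(JT)$, which has norm at most $C_0$. So for large $J$ the whole derivative at $0$ has norm at most $6C_0^2$.

Finally, shrink the radius by the factor $J^{-1/(\nu-1)}$. This leaves the derivative at $0$ unchanged. For large $J$ it gives a map defined on the unit ball whose derivatives of orders $2,\dots,\nu$ are at most $1$. The claim is proved.

*Smoothness of the graph.* Iterating the claim gives $\mathsf P(T_i,r_i)$ for $i\ge0$, with $T_i=J^iT_0$ and $r_i=J^{-4i/(\nu-1)}r$. By (4.7), on each ball of radius $\sigma'r_i$ the function $\gamma$ is within
$$r_i/T_i=\mathrm{const}\cdot r_i^{(\nu+3)/4}$$
of a polynomial of degree less than $\nu$.

So the $\nu$-th finite differences of $\gamma$ with step $v$ are at most $\mathrm{const}\cdot|v|^{(\nu+3)/4}$. This characterizes the Hölder–Zygmund class of order $(\nu+3)/4$ [23, Section 2.5.12]. Since $\nu$ is arbitrary, $\gamma$ and $g$ are $C^\infty$.

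**Step 2. Derivatives of the iterates.** Let $\mu_T=\max_{0\le j\le T}\sup\|D^\nu g^j\|$. Apply Lemma 4.5 with $\epsilon=1/J$ and $R=C_0$, and choose $r$ by
$$r^{1-\nu}=\max\big(J\mu_T,\ r_0^{1-\nu}\big).$$
For $j\le T$, write $g^j$ at scale $r$ in the frames $M(\cdot,r)$. It is $O(1/J)$-close to the identity on the unit ball, and its $\nu$-th derivative is $O(1/J)$. By interpolation, it is $O(1/J)$-close to the identity in $C^\nu$.

By $(*)$, $\mu_{JT}=O(r^{1-\nu})$. For $J$ large this gives
$$\mu_{JT}\le J^2\max(\mu_T,r_0^{1-\nu}).$$
Consequently, for every $\nu\ge2$,
$$\|D^\nu g^j\|\le C_\nu\,j^2\qquad(j\ge1).\tag{4.9}$$
The exponent does not depend on $\nu$.

**Step 3. Smoothness of the conjugacy.** After composing $Q$ with a translation, we may assume that $v=Q-\mathrm{id}$ has mean zero. Put
$$\Theta_T=\frac1T\sum_{j<T}(g^j-j\omega)=Q^{-1}+\frac1T\sum_{j<T}v(Q^{-1}+j\omega).$$
The Lipschitz function $v$ is within $O(1/k)$ of a trigonometric polynomial of degree $k$ with mean zero. By the Diophantine condition, the Birkhoff sums of that polynomial are $O(k^{n+\tau})$. Optimizing over $k$ gives
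$$\|\Theta_T-Q^{-1}\|_{C^0}=O(T^{-a}),\qquad a=\frac1{n+\tau+1}.$$
Interpolating with (4.9), we obtain
$$\|\Theta_{2T}-\Theta_T\|_{C^k}\le C_\nu'\,T^{-a(1-k/\nu)+2k/\nu}.$$
For fixed $k$ and large $\nu$ the exponent is negative. Summing over $T=2^i$ shows that $Q^{-1}$ is $C^\infty$. Since it is bi-Lipschitz, $Q$ is $C^\infty$ as well.

Finally, (2.4) and (4.1) show that $S=\lim j^{-1}\sum_{i<j}b(\theta+i\omega)$ is invertible. ∎

### 4.4 Permanent near-conservation of energy

We can now replace integrability in the numerical KAM theorem by a property of the exact orbits. Let $H$ be a smooth Hamiltonian on $T^n\times\mathbb R^n$ with complete flow $\phi^t$. An *exact symplectic integrator of order $s\ge1$* is a family of exact symplectic maps $G_h$ such that $G_h=\phi^h+O(h^{s+1})$ in every $C^k$ norm on compact sets.

**Corollary 4.6.** Let $K$ be a compact set whose fibres have linear error growth for $\phi^1$. Assume that they have uniform twist or that $\partial_p^2H>0$. For every $\varepsilon>0$ there are $h_0,c>0$ such that the following holds for every $0<h<h_0$. Outside a set of measure $\varepsilon$, each $z\in K$ lies on a smooth invariant torus of $G_h$ with quasi-periodic motion, and
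$$|H(G_h^jz)-H(z)|\le ch^s\qquad\text{for all }j\in\mathbb Z .$$

*Proof.* By Theorem 3.1, $K\subset\mathcal T(\phi^1)$ up to a null set. Put $J=\lfloor1/h\rfloor$. Then $G_h^J\to\phi^1$ in $C^\infty$ on compact sets. By Lemma 4.4(a), all but a set of measure $\varepsilon$ of $K$ lies on KAM tori $\Gamma$ of $G_h^J$, with uniform bounds.

For small $h$, the set $G_h(\Gamma)$ is a Lagrangian graph with the same cohomology class as $\Gamma$, so the two meet. Both are minimal sets of $G_h^J$, so they coincide. On $\Gamma$, the map $G_h$ commutes with a minimal rotation, and is therefore a rotation itself.

Finally, $H\circ G_h^J-H=O(h^s)$ in every $C^k$ norm. Take Fourier coefficients on $\Gamma$ and use the uniform Diophantine condition. It follows that $H|_\Gamma$ has oscillation $O(h^s)$. ∎

## 5 Discussion

For convex systems, Theorem 3.1 identifies the KAM set, up to a null set, by comparing orbits with one another. Integrability, smallness and arithmetic conditions do not appear in the hypothesis. Theorem 3.2 shows that a sufficiently long finite comparison is enough for most initial values. Linear error growth and numerical invariant tori are thus equivalent in this sense, at every step size.

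Several questions remain open here.

- The time $N$ in Theorem 3.2 comes from a compactness argument, and we have no explicit bound for it.
- In the non-convex case, (2.2) is used only to prove smoothness. We do not know whether it can be removed.
- Condition (2.1) concerns pairs of orbits. We have not shown that linear growth of the variational equation alone is sufficient.
- The lower bound in (2.1) is a condition of Kolmogorov type. Tori with a singular twist matrix, which Rüssmann's condition allows [6], are not detected.

## Appendix A

### A.1 Proof of Lemma 4.3

It is enough to show that $A_1^{-1}B_1$ is uniformly positive definite almost everywhere. Then so is $b$, and (2.4) gives (4.1) almost everywhere. Continuity gives it everywhere.

In case (b), let $\psi$ be a primitive of $\gamma$ on $\mathbb R^n$. The function $x\mapsto\psi(x)+\ell(x,g(q))$ tends to $+\infty$ at infinity. Its critical points satisfy $g(x)=g(q)$, so $q$ is its minimum point. Hence $D\gamma+\partial_1^2\ell\ge0$ wherever $\gamma$ is differentiable.

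Differentiating $\gamma(q)=-\partial_1\ell(q,g(q))$ and $p=-\partial_1\ell(q,q_1(q,p))$ gives
$$A_1^{-1}B_1=(D\gamma+\partial_1^2\ell)^{-1}.$$
This is the inverse of a bounded positive symmetric matrix, as required.

In case (a), for small $t$ the set $\phi^t(\Gamma)$ is a Lipschitz Lagrangian graph with the same cohomology class as $\Gamma$. It meets $\Gamma$, and both are minimal for $\phi^1$, so they coincide. On $\Gamma$ the map $\phi^t$ commutes with $\phi^1$, so $Q$ conjugates it to a rotation too.

Thus (2.4) applies to $\phi^{1/J}$. For this map,
$$A_1^{-1}B_1=J^{-1}\partial_p^2H+O(J^{-2}),$$
which is uniformly positive definite for a large fixed $J$. This proves (4.1) for $\phi^{1/J}$, and hence for $\phi^1$. ∎

### A.2 Proof of Lemma 4.4

We use Pöschel's theorem [16], in the version for maps due to Shang [20], in the following form.

> Let $\mathcal N$ be a polynomial whose gradient is a diffeomorphism near a closed ball $\mathcal B\subset\mathbb R^n$. Let $\tau>n+1$ and $k\ge1$. There are $l,a$ such that the following holds for all small $\kappa>0$. Suppose that $w$ is smooth and $\|w\|_{C^l}\le\kappa^a$. Then the map $\tilde f$ generated by $\langle\theta,\hat I\rangle+\mathcal N(\hat I)+w(\theta,\hat I)$ satisfies
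> $$\tilde f\circ\Psi(\theta,I)=\Psi(\theta+\Omega(I),I)\qquad(I\in\mathcal B_\kappa),$$
> together with first derivatives. Here $\mathcal B_\kappa$ is closed and $m(\mathcal B\setminus\mathcal B_\kappa)=O(\kappa)$. The smooth maps $\Psi$ and $\Omega$ are $C^k$-close to $\mathrm{id}$ and $\nabla\mathcal N$. For $I\in\mathcal B_\kappa$, the torus $\Psi(T^n\times\{I\})$ is Lagrangian and $\Omega(I)$ is $(\kappa,\tau)$-Diophantine.

Let $z$ lie on a KAM torus $\Gamma$. For any order $\nu$, the Birkhoff normal form gives symplectic coordinates $(\theta,I)$ in which $\Gamma=\{I=0\}$ and $f$ is generated by
$$\langle\theta,\hat I\rangle+\mathcal N(\hat I)+O(|\hat I|^\nu).$$
Here $\mathcal N$ is a polynomial with Hessian $S$ at $0$.

Cut off the remainder outside $|\hat I|\le\mathrm{const}\cdot\delta$. Its $C^l$ norm becomes $O(\delta^{\nu-l})$. For large $\nu$ and small $\delta$, the cited theorem applies with $\kappa=\delta^{2n+1}$. For fixed $\delta$, it also applies to every exact symplectic map sufficiently close to $f$.

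If the constant in the cut-off is large, the tori meeting the ball of radius $\delta$ about $z$ stay in the region where the map is unchanged. They are $C^1$-close to $\Gamma$, so they are graphs, and they are KAM tori. They cover this ball up to a fraction $O(\delta)$. Vitali's covering theorem, with finitely many such balls, proves (a).

For (b), apply the same construction to $f$ itself. In one of the resulting families of tori, the lifted angles have the form
$$q_j=\tilde Q(\theta+j\Omega(I),I).$$
The map $\tilde Q$ is Lipschitz, and it is uniformly bi-Lipschitz in its first argument. The map $\Omega$ is bi-Lipschitz. On a fibre, $|I-I'|$ is comparable to $|p-p'|$. This gives (2.1) for large $j$, and differentiating gives (2.2). Letting $\varepsilon\to0$ in the covering argument proves (b). ∎

### A.3 Proof of Lemma 4.5

We first construct a continuous invariant metric; compare [5]. The matrix $A(\theta)=Dg(Q(\theta))$ is continuous. The products $Dg^j$ and their inverses are bounded by $C_0^2$. Hence the skew product
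$$(\theta,X)\mapsto(\theta+\omega,\ A(\theta)X)$$
on $T^n\times GL_n(\mathbb R)$ has a compact minimal set $\mathcal M$, which projects onto $T^n$.

Right multiplication commutes with the skew product. So every fibre of $\mathcal M$ is one coset $X\mathcal G$ of the compact group $\mathcal G=\{k:\mathcal Mk=\mathcal M\}$. Choose a positive definite matrix $E_0$ with $kE_0k^T=E_0$ for all $k\in\mathcal G$. Then
$$E(\theta)=XE_0X^T,\qquad(\theta,X)\in\mathcal M,$$
is well defined. It has compact graph, so it is continuous. It satisfies $E(\theta+\omega)=A(\theta)E(\theta)A(\theta)^T$.

By (2.3), the measurable matrix function $DQ^{-1}E\,DQ^{-T}$ is invariant under the rotation, so it equals a constant $E_1$ almost everywhere. Here $DQ^{-1}$ is the inverse of the matrix $DQ$. Thus $DQ(\theta)$ is an isometry from the Euclidean norm defined by $E_1^{-1}$ to the one defined by $E(\theta)^{-1}$.

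Let $\theta_i\to\theta_*$ in $T^n$ and $r_i\to0$, and consider
$$Q_i(v)=\frac{Q(\theta_i+r_iv)-Q(\theta_i)}{r_i}.$$
Use the norms defined by $E_1^{-1}$ and $E(\theta_*)^{-1}$. On bounded sets, the Lipschitz constants of $Q_i$ and of $Q_i^{-1}$ tend to $1$. Every limit of the $Q_i$ is therefore a Euclidean isometry fixing $0$, and so is linear. This linear map and its inverse have standard norm at most $C_0$.

By compactness, for every $\epsilon'>0$ and all small $r$ there are matrices $M(\theta,r)$, with $\|M(\theta,r)^{\pm1}\|\le C_0$, such that
$$|Q(\theta+rv)-Q(\theta)-rM(\theta,r)v|\le\epsilon'r\qquad(|v|\le C_0R).$$
Now write $Q(\theta)+r\xi=Q(\theta+rv)$, and use $g^j(Q(\theta+rv))=Q(\theta+j\omega+rv)$. The lemma follows with $\epsilon=(1+C_0^2)\epsilon'$. ∎
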